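\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\title{Exact Lempel--Ziv Parsing in Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lempel--Ziv (LZ77, or LZ) parsing of a text of length $n$ occupies $O(z)$ words, where $z$ is its number of phrases. However, the known methods that compute it in near-linear time can need asymptotically more memory than that. Within $O(z)$ words, near-linear time has been achieved only for approximations, and only with random access to the text.
In this paper we show that the exact parsing can be computed deterministically, in one left-to-right pass, using $O(z)$ words and $O(n\polylog n)$ time. In fact, any stream of $m$ LZ-like phrases can be turned into the exact parsing in $O(z)$ words and $O(m\polylog n)$ time. With randomization and $O(z+\polylog n)$ words, the time drops to $O(n/\log_\sigma n+z\polylog n)$, where $\sigma$ is the alphabet size. For $z\le n/\polylog n$, this is the time needed just to read the packed text.

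We then prove that one pass requires $\Omega(z)$ words, and we determine what can be done with less. Given a read-only text and $s$ words of memory, the time complexity of LZ parsing is $n+nz/s$, up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

The Lempel--Ziv (LZ77, or LZ) parsing~\cite{LZ76,LZ77} cuts a text greedily into phrases, each of which is a new symbol or a copy of an earlier substring. It underlies many general-purpose compressors, and its number of phrases, $z$, is the usual yardstick for the compressibility of repetitive collections~\cite{Navarro}. On such collections $z$ is smaller than the text length $n$ by orders of magnitude, so the parsing may fit in main memory when the text does not.

The difficulty is to compute the parsing without ever holding much more than the result. A phrase can be copied from anywhere in the past, and the classical linear-time parsers therefore index the whole text in $O(n)$ words~\cite{KKP13}. For an alphabet of size $\sigma$, the parsing can also be computed in $O(n/\log_\sigma n)$ words, in time $O(n/\log_\sigma n+z\log^{3+\epsilon}z)$~\cite{Ellert} or $O(n\log\sigma/\sqrt{\log n})$~\cite{KK24}. With a read-only text and $s$ words it can be computed in $O(n^2/s)$ time~\cite{Lightweight}. None of these space bounds improves when the text is repetitive.

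Parsing in compressed space has a long history. An algorithm from 1996 uses $O(z)$ words but spends $O(z^2\log^2 z)$ time per symbol~\cite{GKPR}. Near-linear time was later achieved with $O(z\log n\log^*n)$ words~\cite{Nishimoto}, and with $O(r)$ words~\cite{PP18,BGI18}, where $r$ is the number of runs in the Burrows--Wheeler transform of the reversed text. The value $r$ can exceed $z$ by a logarithmic factor.

Other methods give up exactness. Fischer et al.~\cite{FGGK} find a parsing with at most $(1+\epsilon)z$ phrases in $O(z)$ words and $O(\epsilon^{-1}n\log n)$ time, using randomization and random access to a copy of the text that is not charged to the memory. The ReLZ scheme of Kosolobov, Valenzuela, Navarro, and Puglisi~\cite{ReLZ} parses the text against a short prefix and then parses the resulting sequence of phrases again. It runs in linear time and performs well in practice, but its authors show that it can produce $\Omega(z\log n)$ phrases. See~\cite{EN26} for a recent overview.

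To our knowledge, it has remained open whether the exact parsing can be computed in $O(z)$ words and near-linear time, even with random access to the text. In one pass there is a further obstacle: the parser has to search the past while holding little more than its parsing. Fast random access to an LZ parsing in $O(z)$ words is a well-known open problem~\cite{BG26}, and a grammar for the text can be $\Omega(\log n)$ times larger than the parsing~\cite{Separation}.

In this paper we show that exactness, one pass, $O(z)$ words, and near-linear time can be had together, deterministically (Theorem~\ref{thm:space}). The algorithm accepts any LZ-like parsing as its input stream, for instance the text itself or the output of ReLZ, and spends polylogarithmic time per input phrase. It avoids random access by asking all its questions about the past in large batches. Two facts make this possible. First, the greedy parsing needs only polylogarithmically many batches of $z$ queries, although its definition is sequential. Second, a batch can be answered by generating a locally consistent grammar one level at a time, directly on the parsing, and discarding each level after use.

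We then add a randomized first stage, in the two-stage spirit of ReLZ, which brings the time down to $O(n/\log_\sigma n+z\polylog n)$ with $O(z+\polylog n)$ words (Theorem~\ref{thm:time}). We prove that one pass requires $\Omega(z)$ words (Theorem~\ref{thm:lbspace}), so both resources are optimal when $\polylog n\le z\le n/\polylog n$. For a read-only text and any budget of $s$ words, we give an algorithm with time $O((n+nz/s)\polylog n)$ and a lower bound that matches it up to polylogarithmic factors (Theorems~\ref{thm:readonly} and~\ref{thm:lbtime}). These results are theoretical: the exponents of the logarithms are large, and we do not obtain linear time when $z$ is close to $n$.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:batches} reduces greedy parsing to batches of queries and derives the read-only algorithm. Sections~\ref{sec:space} and~\ref{sec:time} contain the two one-pass algorithms, and Section~\ref{sec:lower} contains the lower bounds.

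\section{Preliminaries}\label{sec:prelim}

Let $T[1,n]$ be a string over $\{1,\ldots,\sigma\}$, where $2\le\sigma\le n^{O(1)}$. We use the word RAM with words of $\Theta(\log n)$ bits. Logarithms are binary, $\Ot(\cdot)$ hides factors polylogarithmic in $n$, and intervals are sets of integers. \emph{With high probability} (w.h.p.) means with probability $1-n^{-c}$ for any constant $c$ fixed in advance. Phrases are written from left to right to a write-only output. A \emph{one-pass} algorithm reads its input once, from left to right, and everything it retains counts as memory. No algorithm is told $z$.

A \emph{cut} is an integer in $[0,n]$. For cuts $x\le y$, the \emph{fragment} $T(x,y]$ is the occurrence of $T[x+1]\cdots T[y]$ at that place. An \emph{LZ-like parsing} splits $T$ into non-empty fragments, the \emph{phrases}, whose endpoints are its \emph{boundaries}. A \emph{literal phrase} is one symbol, stored explicitly. A \emph{copying phrase} $T(a,b]$ is stored as its length and a \emph{distance} $d\in[1,a]$ such that $T(a,b]=T(a-d,b-d]$. The two occurrences may overlap.

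A non-empty fragment $T(x,y]$ is \emph{old} if the same string has an occurrence starting at a cut smaller than $x$, and \emph{new} otherwise. Empty fragments are old. Define
\[
f(x)=\max\{y\in[x,n] : T(x,y]\text{ is old}\}.
\]
Every fragment contained in an old fragment is old, so $f$ is non-decreasing. The \emph{LZ parsing} starts at the cut $0$. Its phrase at a cut $x<n$ is the copying phrase $T(x,f(x)]$ if $f(x)>x$, and the literal $T[x+1]$ otherwise. We denote its number of phrases by $z$.

We use three standard facts. Every LZ-like parsing has at least $z$ phrases~\cite{LZ76}. The LZ parsing of a prefix of $T$ has the same boundaries as that of $T$, apart from its last one, and so has at most $z$ phrases. Finally, a new fragment is never contained in a copying phrase of an LZ-like parsing, so it is either a literal phrase or has a boundary strictly inside it.

\section{Greedy Parsing in Batches}\label{sec:batches}

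The LZ parsing is obtained by $z$ evaluations of $f$, each depending on the previous one. We remove this dependence by showing that $f$ takes few distinct values.

A new fragment $T(x,y]$ is \emph{critical} if both $T(x+1,y]$ and $T(x,y-1]$ are old. A cut $x\ge1$ is a \emph{jump} if $f(x)>f(x-1)$. In that case $T(x-1,f(x-1)+1]$ is critical, so distinct jumps give distinct critical fragments. Jumps correspond to the irreducible values of the longest previous factor array, and the next lemma is an analogue of the known bounds on irreducible LCP values~\cite{KMP,KK20}. Its proof adapts the charging scheme of Kempa and Kociumaka~\cite{KK20}, with two tries in place of one.

\begin{lemma}\label{lem:critical}
There are $O(z\log^3 n)$ critical fragments, and their total length is $O(n\log^3 n)$.
\end{lemma}
\begin{proof}
At most $z$ critical fragments have length $1$. Fix a power of two $\ell\ge2$. It suffices to show that $O(\min\{z,n/\ell\}\log^2 n)$ critical fragments have length in $[\ell,2\ell)$.

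Call a cut \emph{active} if it is at distance less than $2\ell$ from a boundary of the LZ parsing. The number of active cuts is $N=O(\min\{z\ell,n\})$. If $T(x,y]$ is new and shorter than $2\ell$, then all cuts in $[x,y]$ are active. We count the triples $(x,c,y)$ such that $T(x,y]$ is critical, $\ell\le y-x<2\ell$, and $x<c<y$. Each fragment gives at least $\ell-1$ triples, so it is enough to bound their number by $3N(1+\log N)^2$.

Build the \emph{left trie} of the reversed strings $T(0,c]$ and the \emph{right trie} of the strings $T(c,n]$, over all active $c$, with a terminator appended to each string. Each active cut is a leaf of both tries. Decompose the tries into heavy paths, so that each root-to-leaf path meets at most $1+\log N$ of them.

Let $P$ and $Q$ be heavy paths of the left and right trie. To every active cut that descends from the top nodes of both, assign the \emph{point} $(\alpha,\beta)$ formed by the depths of its lowest ancestors on $P$ and on $Q$. Over all pairs $(P,Q)$ there are at most $N(1+\log N)^2$ points. The \emph{cells} of $(P,Q)$ are the pairs $(i,j)$ with $i$ at least the depth of the top of $P$ and $j$ at least the depth of the top of $Q$. A point $(\alpha,\beta)$ \emph{covers} the cells with $i\le\alpha$ and $j\le\beta$.

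Insert the points of $(P,Q)$ in increasing order of their cuts. At any moment, a \emph{corner} is a coordinatewise minimal uncovered cell. Initially there is one corner. A cell that becomes a corner when $(\alpha,\beta)$ is inserted has $i=\alpha+1$ or $j=\beta+1$, and each row or column holds at most one corner at a time. So an insertion creates at most two corners. Over the pairs $(P,Q)$ that have a point, at most $3N(1+\log N)^2$ cells are ever corners.

Now take a triple $(x,c,y)$, and put $i=c-x$ and $j=y-c$. Let $u$ be the ancestor of $c$ at depth $i$ in the left trie, and $v$ its ancestor at depth $j$ in the right trie. Let $P$ and $Q$ be the heavy paths of $u$ and $v$. The point of $c$ covers $(i,j)$. No earlier point does, because its cut would descend from $u$ and $v$ and give an earlier occurrence of $T(x,y]$.

Suppose that $(i-1,j)$ is a cell, that is, the parent of $u$ lies on $P$. Since $T(x+1,y]$ is old, its leftmost occurrence starts at a cut $x'\le x$. That occurrence is new, so the cut $x'+i-1<c$ is active. This cut descends from the parent of $u$ and from $v$, so its point covers $(i-1,j)$. In the same way, if $(i,j-1)$ is a cell, the leftmost occurrence of $T(x,y-1]$ gives an earlier point that covers it. Hence $(i,j)$ is a corner just before $c$ is inserted.

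The tuple $(P,Q,i,j)$ determines $c$, as the first cut whose point covers $(i,j)$, and then it determines $x$ and $y$. So the number of triples is at most the number of cells that are ever corners.
\end{proof}

To \emph{evaluate} a cut $c<n$ is to obtain $f(c)$ together with the phrase that would start at $c$, that is, a distance or a literal symbol.

\begin{lemma}\label{lem:greedy}
For any $s\in[1,n]$, the LZ parsing can be output by a deterministic algorithm that accesses $T$ only by evaluating $\Ot(1+z/s)$ batches of at most $s$ cuts. Apart from the evaluations, it uses $O(s)$ words and $\Ot(s+z)$ time. In every batch, the sum of $f(c)-c$ over its cuts $c$ is $\Ot(n)$.
\end{lemma}
\begin{proof}
The algorithm works in stages. A stage begins at a boundary $x_0<n$, evaluates it, and finds the first $s$ jumps after $x_0$, or all of them if there are fewer.

To do so, it maintains at most $s$ disjoint intervals $(u,v]$ with known values $f(u)<f(v)$, whose union contains the desired jumps. Initially the list consists of $(x_0,n]$, or is empty if $f(x_0)=n$. In one step it evaluates the midpoints of all intervals longer than $1$, halves these intervals, discards the halves with equal values of $f$ at both ends, and keeps the leftmost $s$ intervals. Every kept interval contains a jump, so none of the first $s$ jumps is lost. After $\lceil\log n\rceil$ steps all intervals have length $1$, and they are exactly the desired jumps.

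Let $x^*$ be the last of these jumps if there are $s$ of them, and $x^*=n$ otherwise. Now $f$ is known on $[x_0,x^*]$. We iterate $x\mapsto\max\{f(x),x+1\}$ from $x_0$ until we pass $x^*$ or reach $n$. The phrase starts met on the way are evaluated, up to $s$ at a time, and their phrases are output. Each stage but the last passes $s$ jumps, so by Lemma~\ref{lem:critical} there are $O(1+(z/s)\log^3 n)$ stages. This gives the bounds on batches, time, and space.

For a batch of phrase starts, the sum of $f(c)-c$ is at most $n$. In a batch of midpoints, at most two cuts have the same value of $f$, because each interval contains a jump. If $x$ is the first jump after $c$, then
\[
f(c)-c=(x-1-c)+\bigl(f(x-1)-(x-1)\bigr).
\]
The first term is at most the length of the maximal interval around $c$ on which $f$ is constant. The second is less than the length of the critical fragment of $x$. If no jump follows $c$, then $f(c)-c=n-c$ is again at most the length of that interval. By Lemma~\ref{lem:critical}, the sum is $O(n\log^3n)$.
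\end{proof}

When the text is available, batches can be evaluated with a result of Fischer et al.

\begin{lemma}[\cite{FGGK}]\label{lem:fggk}
Given read-only random access to a text of length $n$ and to $s$ patterns of total length $M$, the leftmost occurrence of every pattern can be found, w.h.p.\ correctly, in $O(n\log n+M)$ time and $O(s)$ words.
\end{lemma}

\begin{theorem}\label{thm:readonly}
Given read-only random access to $T[1,n]$ and any $s\in[1,n]$, the LZ parsing of $T$ can be output w.h.p.\ using $O(s)$ words and $\Ot(n+nz/s)$ time.
\end{theorem}
\begin{proof}
The leftmost occurrence of a fragment shows whether it is old and, if so, gives a distance. We evaluate all cuts $c$ of a batch simultaneously, by doubling and then binary search on the length of the fragment starting at $c$. This takes $O(\log n)$ calls to Lemma~\ref{lem:fggk}, in which the pattern for $c$ has length at most $2(f(c)-c)+1$. By Lemma~\ref{lem:greedy}, each call takes $\Ot(n)$ time and there are $\Ot(1+z/s)$ batches.
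\end{proof}

\section{Space Upper Bound}\label{sec:space}

We now evaluate batches without the text. Until Section~\ref{sec:onepass} we hold an LZ-like parsing of $T$ with $m$ phrases, and nothing else; we assume $n\ge2$. A \emph{batch} is a set of $O(m)$ queries. A computation is \emph{cheap} if it is deterministic and takes $O(m)$ words and $\Ot(m)$ time. A sequence of $\Ot(1)$ cheap computations is cheap, provided that only $O(m)$ words are kept between them.

\subsection{Following pointers}

The basic operation is the \emph{winding} of Farach and Thorup~\cite{FT}, which Bille et al.~\cite{Decompress} used for decompression in small space. We include a proof that allows overlapping copies.

\begin{lemma}\label{lem:wind}
Suppose that we are given $O(m)$ disjoint intervals $I\subseteq[0,n]$, each with an integer $d_I\in[1,\min I]$. A move sends $x\in I$ to $x-d_I$. The \emph{root} of $x$ is the first point outside all the intervals that is reached from $x$ by zero or more moves. Finding the roots of a batch of points is cheap.
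\end{lemma}
\begin{proof}
Let there be $q$ points. When point number $t\in[0,q)$ is at position $x$, it has the key $xq+t$, so keys are always distinct. We keep the keys in a balanced tree that supports splitting, joining, and adding a constant to all keys in $O(\log n)$ time.

Process the intervals from right to left. For $I=[a,b]$ with $d=d_I$, first remove the points beyond $b$, which have reached their roots. Then, for $i=\lceil\log (n+1)\rceil,\ldots,0$, split off the points at positions at least $a+(2^i-1)d$, move them left by $2^id$, and merge them back. These are exactly the points that still need at least $2^i$ moves to leave $I$. So afterwards all points have left $I$.

Two sets that interleave in $h$ maximal runs are merged by $O(h)$ splits and joins. Define the potential as the sum of the logarithms of the gaps between consecutive keys of the same set. It is non-negative, starts at $O(q\log n)$, and is not increased by splits, shifts, or removals. A merge creates gaps $g_1,\ldots,g_{h-1}$ between consecutive runs. For each $j\le h-2$ it destroys the gap between runs $j$ and $j+2$, which is at least $g_j+g_{j+1}\ge2\sqrt{g_jg_{j+1}}$. Hence the potential changes by at most $O(\log n)-h$. There are $O(m\log n)$ merges, so the total time is $O(m\log^3n)$.
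\end{proof}

\subsection{Recompression on a parsing}

We use Je\.z's recompression~\cite{Jez}, including his idea of choosing some rounds to shrink the representation and others to shrink the text. Je\.z works on a grammar, which we cannot afford. Our task is to run the process on the parsing itself.

\emph{Level} $k$ consists of a set of cuts $B_k$ that contains $0$ and $n$. The fragments between consecutive cuts of $B_k$ are its \emph{blocks}. Each block has a \emph{name}, and equal names denote equal strings. At level $0$ we have $B_0=[0,n]$, and the names are the symbols. A \emph{round} obtains $B_{k+1}$ by deleting some cuts of $B_k\setminus\{0,n\}$. Whether a cut is deleted depends only on the names $\alpha$ and $\beta$ of the blocks to its left and right:
\begin{itemize}
\item a \emph{run round} deletes it if $\alpha=\beta$;
\item a \emph{pair round}, given by disjoint sets of names $\mathcal L$ and $\mathcal R$, deletes it if $\alpha\in\mathcal L$ and $\beta\in\mathcal R$.
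\end{itemize}
The level-$k$ blocks inside a level-$(k+1)$ block are its \emph{children}. A sequence of consecutive children of one block is either a repetition of one name or a pair of distinct names. It is therefore determined by its \emph{label}: the first name, the last name, and the length in symbols.

A block with one child inherits the name of that child. The other blocks receive fresh names, two of which are equal exactly when the labels of their sequences of children are equal. Fresh names are numbered consecutively from $\sigma+1$. Fewer than $n$ are ever created, so names have $w=O(\log n)$ bits.

The \emph{cores} of a fragment $T(x,y]$ are the sets
\[
C_0=[x,y],\qquad C_{k+1}=\{c\in B_{k+1}:\min C_k<c<\max C_k\},
\]
where $C_{k+1}$ is empty if $C_k$ is. Each $C_k$ consists of consecutive cuts of $B_k$. Cores express the usual local consistency of recompression; compare~\cite{GKKLS}.

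\begin{lemma}\label{lem:core}
If $T(x,y]=T(x+t,y+t]$, then for every $k$ the level-$k$ core of the second fragment is that of the first shifted by $t$. Corresponding blocks between consecutive cuts of these cores have equal names.
\end{lemma}
\begin{proof}
This is clear for $k=0$. A cut of $C_k$ other than the first and the last has both adjacent blocks within the core, so by induction it is deleted in both fragments or in neither. Corresponding blocks between consecutive surviving cuts then have the same sequences of children, and hence the same names.
\end{proof}

If the core $C_k$ of a copying phrase has at least two cuts, we call $[\min C_k,\max C_k]$ a \emph{segment} of level $k$. It inherits the distance $d$ of the phrase. By Lemma~\ref{lem:core}, its blocks are copies of the blocks $d$ positions to the left. Blocks outside the segments are \emph{explicit}. Let $E_k$ be the set of cuts of $B_k$ that are not strictly inside a segment. Two consecutive cuts of $E_k$ delimit either a segment or an explicit block.

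The \emph{skeleton} of level $k$ consists of $E_k$, the distances of the segments, and the names of the explicit blocks. The skeleton of level $0$ is the given parsing, so $|E_0|=m+1$.

An \emph{access} to level $k$ asks for the endpoints and the name of the block that contains a given symbol of $T$. Given a skeleton of size $O(m)$, a batch of accesses is cheap. Indeed, apply Lemma~\ref{lem:wind} with the interval $(a,b]$ for each segment $[a,b]$. A move preserves the name of the block and the offset within it, and every root lies in an explicit block.

\begin{lemma}\label{lem:next}
Suppose that $|E_k|=O(m)$ and that the deletion rule of the next round can be tested on two names in $\Ot(1)$ time. Then computing the skeleton of level $k+1$ from that of level $k$ is cheap, and $|E_{k+1}|\le|E_k\cap B_{k+1}|+2m$.
\end{lemma}
\begin{proof}
Put $K=B_{k+1}$. If $[a,b]$ is a segment of level $k$ with distance $d$, then Lemma~\ref{lem:core} gives
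\begin{equation}\label{eq:copy}
c\in K\iff c-d\in K\qquad\text{for } a<c<b.
\end{equation}
The main task is to search in $K$, since one run may extend over many blocks and segments. We say that we \emph{know radius $\lambda$} if, for each $e\in E_k$, we know the nearest element of $K$ on each side of $e$ (allowing $e$ itself) or know that its distance from $e$ is at least $\lambda$. Radius $1$ is obtained by accessing the blocks adjacent to each $e$.

Suppose that we know radius $\lambda$, a power of two. For a common length $L\le\lambda$, we can test cheaply whether each interval $[u,u+L)$ of a batch meets $K$. An interval that contains $0$ or $n$ does. To the others apply Lemma~\ref{lem:wind}, moving $u$ as long as $[u,u+L)$ lies strictly inside a segment. By~\eqref{eq:copy}, this preserves the answer. The final interval either lies strictly inside an explicit block, and then misses $K$, or contains some $e\in E_k$. In the latter case all its points are at distance less than $\lambda$ from $e$, and the information stored for $e$ gives the answer.

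These tests find the first element of $K$ at or after a cut $u$, provided that its distance from $u$ is less than $2\lambda$. For $L=\lambda,\lambda/2,\ldots,1$, we advance $u$ by $L$ if $[u,u+L)$ misses $K$, and at the end we test $u$ itself. Searching to the left is symmetric. Doing this for all cuts of $E_k$ gives radius $2\lambda$. After $O(\log n)$ doublings we have $\lambda>n$, and we can search in $K$ from any batch of cuts.

For each level-$k$ segment $[a,b]$, we now find the first and the last element of $K$ strictly between $a$ and $b$, if there are any. They are the extremes of the next core of its phrase. This gives the new segments. The set $E_{k+1}$ consists of these at most $2m$ cuts and of $E_k\cap K$. Finally, we access the first and last child of each new explicit block, and assign the fresh names by sorting the labels. No other names are needed, since every block in a segment is a copy of an explicit block.
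\end{proof}

\begin{lemma}\label{lem:rounds}
The rounds can be chosen so that $|E_k|=O(m)$ for all $k$, and $B_H=\{0,n\}$ for some $H=O(\log^2n)$. Generating the skeletons of levels $0,\ldots,H$ one after another is cheap.
\end{lemma}
\begin{proof}
Rounds come in groups of three. The first is a run round, after which adjacent blocks have distinct names.

The second is a pair round that deletes at least a quarter of the cuts of the current set $E_k\setminus\{0,n\}$. To choose it, access the two names at each of these cuts. Assigning the names to $\mathcal L$ or $\mathcal R$ independently and uniformly deletes each cut with probability $1/4$. Fixing the names one at a time by conditional expectations gives a suitable assignment in $O(|E_k|)$ words and $\Ot(|E_k|)$ time.

The third is a pair round in which $\mathcal L$ consists of all names whose $j$th bit is $v$, and $\mathcal R$ of all other names. Successive groups cycle through the $2w$ choices of $(j,v)$. We call one such cycle an \emph{epoch}.

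By Lemma~\ref{lem:next}, a group that starts with $|E_k|=e$ ends with $|E_{k+3}|\le\frac34e+6m$. So $|E_k|\le24m$ at the start of every group, and $|E_k|\le 28m$ always.

Consider two blocks that are adjacent at the start of an epoch. At least one of them is merged with another block during the epoch. Otherwise they would keep their names, and the cut between them would be deleted by a run round if the names are equal, or by one of the third rounds if they differ. Thus, out of $N\ge2$ blocks, at least $\lfloor N/2\rfloor\ge N/3$ take part in merges, and at most $5N/6$ blocks remain. After $O(\log n)$ epochs there is one block. Lemma~\ref{lem:next} generates the skeletons, of which we keep only two at a time.
\end{proof}

We call the computation of Lemma~\ref{lem:rounds} a \emph{sweep}. It is deterministic, so every sweep produces the same levels. During a sweep we can also follow $\min C_k$ and $\max C_k$ for a batch of fragments. Indeed, two accesses to level $k+1$ give the first cut of $B_{k+1}$ after $\min C_k$ and the last one before $\max C_k$. Note that $C_H$ is always empty.

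\subsection{Leftmost occurrences}

\begin{lemma}\label{lem:compare}
For a batch of pairs of fragments, it is cheap to compute the lengths of their longest common prefixes and suffixes, and to compare them, or their reverses, lexicographically.
\end{lemma}
\begin{proof}
We first test equality. Write $l_k=\min C_k$ and $r_k=\max C_k$ for a fragment, and let $h$ be the last level with $C_h\ne\emptyset$. The fragment is tiled by the \emph{pieces} $T(l_k,l_{k+1}]$ and $T(r_{k+1},r_k]$, for $k<h$, and by the possibly empty piece $T(l_h,r_h]$. A non-empty piece of level $k$ has its endpoints in $B_k$ and no cut of $B_{k+1}$ strictly inside. So it has a label, which two accesses to level $k$ reveal.

By Lemma~\ref{lem:core}, equal fragments have the same $h$ and the same labels on corresponding pieces. The converse holds because a label determines the string of its piece. One sweep therefore tests all the pairs, comparing the labels as they appear. Simultaneous binary searches give the longest common prefixes and suffixes, and accesses to level $0$ give the mismatching symbols.
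\end{proof}

The next proof uses two ideas from compressed indexing. Occurrences that cross a boundary are found by two-dimensional range searching~\cite{KU}, and local consistency leaves only a few ways to split the pattern~\cite{GKKLS,CEKNP}.

\begin{lemma}\label{lem:leftmost}
Finding the leftmost occurrences of a batch of non-empty fragments is cheap.
\end{lemma}
\begin{proof}
The leftmost occurrence of a single symbol is a literal phrase, and it is found by an access and a lookup among the literals. So consider fragments of length $\ell\ge2$.

For $k<H$, let $A_k$ contain the right end of the first child of every explicit level-$(k+1)$ block that has at least two children. This set has size $O(m)$ and is available during a sweep. The \emph{offsets} of a fragment $T(x,x+\ell]$ are $1$ and the numbers $\min C_h-x$ and $\max C_h-x$, for its non-empty cores $C_h$. There are at most $2H+1$ of them, and by Lemma~\ref{lem:core} they are the same for all occurrences of the string.

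We claim that, if $T(p,p+\ell]$ is a leftmost occurrence, then $p+o\in A_k$ for some offset $o$ and some $k<H$. Let $k$ be the last level that has a cut strictly between $p$ and $p+\ell$, and let $c$ be the first such cut of $B_k$. The occurrence lies within one block $Y$ of level $k+1$, which has at least two children. This block is explicit, because a new fragment cannot lie in a copying phrase. If $Y$ has two children, then $c$ ends the first one. Otherwise $Y$ is a run, and the occurrence must begin in its first child, or it could be shifted left by the length of a child. In both cases $c\in A_k$.

To see that $c-p$ is an offset, take the largest $h\le k$ such that $c$ belongs to the core $C_h$ of this occurrence. If $h<k$, then $c\in B_{h+1}\setminus C_{h+1}$, so $c$ is the first or last cut of $C_h$. If $h=k\ge1$, then all cuts of $C_k$ are strictly inside the occurrence, so $c=\min C_k$. If $h=k=0$, then $c=p+1$. This proves the claim.

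We treat the $O(H^2)$ combinations of a level $k$ and an index into the list of offsets one at a time. Sweeps give $A_k$ and the chosen offset $o$ of every query. Split each query string as $UV$ with $|U|=o$. We seek the least $c\in A_k$ such that $T(0,c]$ ends with $U$ and $T(c,n]$ begins with $V$. Any such $c$ gives an occurrence starting at $c-o$. By the claim, the best occurrence over all combinations is the leftmost one.

Sort $A_k$ by the reverses of $T(0,c]$, and separately by $T(c,n]$. A sorting network~\cite{Batcher} does this with $O(\log^2 n)$ applications of Lemma~\ref{lem:compare}. The conditions on $U$ and $V$ select one range in each order, and simultaneous binary searches find these ranges. We are left with $O(m)$ weighted points and $O(m)$ rectangles, and need the minimum weight in each rectangle.

The first range of a rectangle is a union of aligned ranges of lengths $2^i$, with at most two for each $i$. For one $i$ at a time, sort the points of every aligned range by their second coordinate, build a range-minimum tree on them, and serve the rectangles that use this range. This is cheap as well.
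\end{proof}

\subsection{One pass}\label{sec:onepass}

\begin{theorem}\label{thm:space}
There is a deterministic one-pass algorithm that reads any LZ-like parsing of $T[1,n]$ with $m$ phrases and outputs the LZ parsing of $T$, using $O(z)$ words and $\Ot(m)$ time. In particular, the LZ parsing can be computed in one pass over $T$ using $O(z)$ words and $\Ot(n)$ time.
\end{theorem}
\begin{proof}
First suppose that the whole input is in memory. By Lemma~\ref{lem:leftmost} and binary search on the lengths, evaluating a batch of $m$ cuts is cheap. Since $z\le m$, Lemma~\ref{lem:greedy} with $s=m$ needs $\Ot(1)$ batches. So the LZ parsing is computed in $O(m)$ words and $\Ot(m)$ time.

In one pass, we maintain the LZ parsing of the prefix of $T$ processed so far. Let it have $z'\le z$ phrases. We read $z'+1$ more input phrases, or all the remaining ones if there are fewer. Appending them gives an LZ-like parsing of a longer prefix with at most $2z'+1$ phrases. We convert it into the LZ parsing of that prefix, in $O(z'+1)$ words and $\Ot(z'+1)$ time. All its phrases but the last are final, and we output those not yet written. The last phrase is written when the input ends.

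Every conversion but the last is paid for by the input phrases just read, and the last costs $\Ot(z)\le\Ot(m)$. For the second statement, regard $T$ as a sequence of $n$ literal phrases.
\end{proof}

A direct count of the nested loops gives $O(m\log^{18}n)$ time; we have not tried to reduce the exponent. Note also that a phrase may be written only after $O(z)$ further input phrases have been read.

\section{Time Upper Bound}\label{sec:time}

By Theorem~\ref{thm:space}, it suffices to produce quickly some LZ-like parsing with $n/\polylog n+\Ot(z)$ phrases. In this section the text arrives \emph{packed}, with $\Theta(\log_\sigma n)$ symbols per word, and $n$ is known in advance.

We advance through the text in long steps, each determined by a short window. Computing a step is slow, but only $O(z)$ distinct windows are met, so the steps can be remembered. The stopping places are chosen as in winnowing~\cite{Winnowing} and string synchronizing sets~\cite{KK19}, and the table of windows resembles the dictionary of prefix-free parsing~\cite{PFP}.

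Fix an integer $\tau\ge 2$ with $\log^2n\le\tau\le\polylog n$. The \emph{gram} of a cut $j\le n-3\tau$ is $g(j)=T(j,j+3\tau]$. The cut is \emph{periodic} if $g(j)$ has a period at most $\tau$, and \emph{aperiodic} otherwise. The \emph{window} of a cut $j\le n-6\tau$ is $W(j)=T(j,j+6\tau]$.

\begin{lemma}\label{lem:periodic}
If $j<j'\le j+\tau$ are periodic, then $g(j)$ and $g(j')$ have the same smallest period $\pi$, and $T(j,j'+3\tau]$ has period $\pi$. In particular, all cuts in $[j,j']$ are periodic.
\end{lemma}
\begin{proof}
Let the smallest periods be $\pi$ and $\pi'$. The grams overlap in at least $2\tau\ge\pi+\pi'$ symbols, so the overlap has period $\gcd(\pi,\pi')$ by the periodicity lemma~\cite{FW}. The overlap contains a full period of each gram, so both grams have this period too. Hence $\pi=\pi'$, and the period extends to the union.
\end{proof}

A \emph{ranking} $\rho$ is a uniformly random polynomial of degree less than $\tau$ over $\mathrm{GF}(2^b)$. Here $b$ is the least number of the form $2\cdot3^i$ with $b\ge3\tau\lceil\log\sigma\rceil$; the field is given by the irreducible polynomial $X^b+X^{b/2}+1$~\cite{vanLint}. Grams are encoded injectively as field elements, and values of $\rho$ are compared as integers. A ranking is drawn, stored, and evaluated in polylogarithmic time and space. Its values on any $\tau$ distinct grams are independent and uniform.

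A cut $j\in[\tau,n-6\tau]$ is a \emph{landmark} for $\rho$ if at least one of the following holds:
\begin{enumerate}
\item[(i)] exactly one of $j$ and $j+1$ is periodic;
\item[(ii)] one of the intervals $[j,j+\tau)$ and $(j-\tau,j]$ consists of aperiodic cuts, and $j$ attains the minimum of $\rho(g(\cdot))$ on that interval.
\end{enumerate}

\begin{lemma}\label{lem:landmarks}
With probability at least $1/2$ over $\rho$, the landmarks have at most $84z$ distinct windows.
\end{lemma}
\begin{proof}
The string $T(j-\tau,j+6\tau]$ determines both $W(j)$ and whether $j$ is a landmark. Its leftmost occurrence has a boundary $e$ of the LZ parsing strictly inside. So every window of a landmark is also the window of a landmark in $(e-6\tau,e+\tau)$, for one of fewer than $z$ boundaries $e$.

Fix such a range, which has fewer than $7\tau$ cuts. By Lemma~\ref{lem:periodic}, the periodic cuts among any $\tau+1$ consecutive cuts form an interval. So the range has at most $14$ landmarks of type~(i).

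Any $\tau$ consecutive aperiodic cuts have distinct grams, since equal grams at a distance less than $\tau$ have that distance as a period. A given one of these cuts attains the minimum with probability at most $1/\tau+\tau/2^b\le2/\tau$. So the expected number of landmarks of type~(ii) in the range is at most $7\tau\cdot2\cdot2/\tau=28$. The expected number of distinct windows is thus at most $42z$, and Markov's inequality applies.
\end{proof}

\begin{lemma}\label{lem:first}
There is a randomized one-pass algorithm that, w.h.p., outputs an LZ-like parsing of the packed text with $O(n/\tau+\tau z\log n)$ phrases, using $O(z+\polylog n)$ words and $O(n/\log_\sigma n+z\polylog n)$ time.
\end{lemma}
\begin{proof}
We start at the cut $p=0$. While $p\le n-6\tau$, we \emph{process} $p$ and advance to a cut $j$ chosen as follows. Call the cuts in $[p+\tau,p+3\tau)$ \emph{candidates}.
\begin{enumerate}
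\item[(a)] If there are both periodic and aperiodic candidates, $j$ is the first candidate such that exactly one of $j$ and $j+1$ is periodic.
\item[(b)] If all candidates are aperiodic, $j$ is the first candidate that minimizes $\rho(g(j))$.
\item[(c)] If all candidates are periodic, $j$ is the last cut such that all cuts in $[p+\tau,j]$ are periodic.
\end{enumerate}
In case~(c), let $\pi$ be the smallest period of $g(p+\tau)$. By Lemma~\ref{lem:periodic}, $j$ is the largest cut for which $T(p+\tau,j+3\tau]$ has period $\pi$, and $j\ge p+3\tau-1$. Given $\pi$, we find $j$ by comparing the text with its shift by $\pi$, one word at a time.

Every step advances by at least $\tau$. If $j\le n-6\tau$, then $j$ is a landmark for $\rho$. This is immediate in cases (a) and (c). In case~(b), it holds because $j$ has at least $\tau$ other candidates on one of its sides.

The \emph{outcome} of $p$ is the case that applies, together with $j-p$ in cases (a) and (b), or $\pi$ in case~(c). It depends only on $W(p)$ and $\rho$, and can be computed directly in polylogarithmic time. We keep a balanced search tree, the \emph{table}, which maps the fingerprint of a window to its outcome and to an earlier cut $p'$ with that window. If the fingerprint of $W(p)$ is absent, we have a \emph{miss}: we compute the outcome and insert it.

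Put $p_1=j$ in cases (a) and (b), and $p_1=p+2\tau$ in case~(c). Then $T(p,p_1]$ is a prefix of $W(p)$ of length less than $3\tau$. On a miss we output it as literals, and otherwise as one copying phrase with distance $p-p'$. In case~(c) we also output $T(p_1,j]$ as a copying phrase with distance $\pi$. When $p>n-6\tau$, the remaining symbols are output as literals. A buffer with the last $O(\tau)$ symbols read suffices for all of this.

For the fingerprints, split a window into $O(\tau/\log_\sigma n)$ integers $x_i$ of $u=\Theta(\log n)$ bits, and take $\sum_i r_ix_i\bmod 2^{u+v}$. The coefficients $r_i$ are uniformly random and are drawn once. Two distinct windows collide with probability at most $2^{-v}$: if $x_i\ne x_i'$, then $r_i(x_i-x_i')$ is uniform over at least $2^v$ residues. With a large enough $v=O(\log n)$, w.h.p.\ no two distinct windows of $T$ collide. We condition on this event, which is independent of the rankings. The output is then a valid parsing.

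It remains to control the size of the table. It has a capacity $M$, initially $1$. When a miss finds it full, we empty it and draw a fresh ranking before computing the outcome. Each capacity is used for $R=\Theta(\log n)$ rankings, and then $M$ is doubled.

All cuts processed under one ranking, except the first, are landmarks for it. Let $M^*$ be the least power of two exceeding $84z$. By Lemma~\ref{lem:landmarks}, each ranking drawn while $M=M^*$ is kept to the end with probability at least $1/2$, whatever happened before. So with probability at least $1-2^{-R}$ the capacity never exceeds $M^*=O(z)$, and there are at most $2RM^*=O(z\log n)$ misses.

The bounds on space and on the number of phrases follow. The misses take $\Ot(z)$ time. Each of the at most $n/\tau$ processed cuts takes $O(\tau/\log_\sigma n+\log n)=O(\tau/\log_\sigma n)$ further time for its fingerprint and lookup. The scans of case~(c) take $O((j-p)/\log_\sigma n)$ time each, and $O(n/\log_\sigma n)$ in total.
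\end{proof}

\begin{theorem}\label{thm:time}
There is a randomized one-pass algorithm that, w.h.p., outputs the LZ parsing of a packed text $T[1,n]$ using $O(z+\polylog n)$ words and $O(n/\log_\sigma n+z\polylog n)$ time.
\end{theorem}
\begin{proof}
Let $\kappa\ge1$ be an integer such that Theorem~\ref{thm:space} takes $O(m\log^\kappa n)$ time. Apply Lemma~\ref{lem:first} with $\tau=\lceil\log n\rceil^{\kappa+1}$, and pass its phrases to the algorithm of Theorem~\ref{thm:space} as they are produced. The second stage takes $O(z)$ words and $O(n/\log n+z\polylog n)$ time.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both bounds use the same random string. Fix $n$ and an integer $z$ with $18\le z\le n$; in this section $z$ is an upper bound on the number of phrases. Put $k=\lfloor z/9\rfloor\ge2$ and $N=\lfloor(n-3k)/2\rfloor\ge\lfloor n/3\rfloor$. The alphabet contains the symbols $0$, $\mathtt a$, $\mathtt b$, the \emph{items} $c_1,\ldots,c_k$, and the \emph{separators} $\#_1,\ldots,\#_k$.

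Choose uniformly and independently an injection $\varphi\colon[1,k]\to[1,N]$ and \emph{bits} $\beta_1,\ldots,\beta_k\in\{\mathtt a,\mathtt b\}$. Let $X$ consist of $N$ \emph{slots} of two symbols, followed by a $0$ if this is needed to make its length $n-3k$. Slot $\varphi(i)$ holds $c_i\beta_i$, and the other slots hold $00$. Put
\[
T=X\;\#_1c_1\mathtt a\;\#_2c_2\mathtt a\cdots\#_kc_k\mathtt a .
\]
The at most $k+1$ runs of zeros can be parsed into two phrases each, and there are $5k$ other symbols. So the LZ parsing of $T$ has at most $7k+2\le z$ phrases. In it, each $\#_i$ is a literal phrase. The next phrase is copied from slot $\varphi(i)$, and it has length $2$ if $\beta_i=\mathtt a$ and length $1$ otherwise.

Below, an algorithm is \emph{correct} if it outputs the LZ parsing with probability at least $2/3$ on every string of length $n$ over an alphabet of size $2k+8$ that has at most $z$ phrases. Streaming lower bounds for LZ in terms of $n$ appear in~\cite{GG}; we need one in terms of $z$.

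\begin{theorem}\label{thm:lbspace}
Every correct one-pass algorithm uses $\Omega(z\log n)$ bits of memory.
\end{theorem}
\begin{proof}
Replace $\#_1$ by a symbol chosen uniformly from six that occur nowhere else. Consider the moment just before this symbol is read. The output written so far is independent of the choice, so it already contains the correct literal for this position with probability at most $1/6$. Hence, with probability at least $1/2$, the output is correct and this literal is written after that moment.

Fix the symbol, the bits $\beta_i$, and the random choices made before and after that moment, so that this happens for at least half of the injections. The rest of the input is now fixed, and the memory content determines the rest of the output. The distances of the phrases that follow the separators reveal $\varphi$. So the memory has at least $\frac12N!/(N-k)!\ge\frac12(N/e)^k$ possible contents.
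\end{proof}

The second bound follows the method of Borodin and Cook~\cite{BC}.

\begin{theorem}\label{thm:lbtime}
Consider a correct algorithm with read-only random access to $T$ and $S\ge\log n$ bits of memory, which runs in at most $t$ steps and reads at most one symbol per step. Then $t=\Omega(n+nz/S)$. This holds even if it outputs only the lengths of the phrases.
\end{theorem}
\begin{proof}
We may assume $t\le n^2$. With $O(\log n)$ more bits, the algorithm can count its steps, add up the lengths it has output, and so report $\beta_1,\ldots,\beta_k$ in order. We include the step count and the number of reported bits in its state. There are $2^{O(S)}$ states. Fix the random choices of every step so that all bits are reported correctly with probability at least $2/3$ over $T$.

Put $h=\lfloor N/2\rfloor$ and divide the run into $r=\lceil t/h\rceil$ stages of $h$ steps. In a correct run, some stage reports at least $q=\lceil k/r\rceil$ bits. A stage started from a fixed state is a decision tree of depth at most $h$, and the first $q$ bits it reports refer to a fixed set $Q$ of $q$ items. We claim that, on a random $T$, this tree reports these $q$ bits correctly with probability at most $(3/4)^q$.

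Let a probe reveal a whole slot, and extend the tree so that it inspects exactly $h$ distinct slots. The contents of the slots are arranged uniformly at random, so the tree sees a uniform sample without replacement, however it chooses its probes. Thus it finds all items of a given set $Q'\subseteq Q$ with probability at most $(h/N)^{|Q'|}\le2^{-|Q'|}$. If $F$ is the number of items of $Q$ that it finds, then
\[
\mathbb E\bigl[2^F\bigr]=\sum_{Q'\subseteq Q}\Pr[\text{all of }Q'\text{ is found}]\le(3/2)^q .
\]
Given the answers to the probes, the bits of the other $q-F$ items are independent and uniform. The probability of success is therefore at most $\mathbb E[2^{F-q}]\le(3/4)^q$, as claimed.

If $r=1$, there is only one starting state, and $(3/4)^k<2/3$ gives a contradiction. So $t>h=\Omega(n)$ and $r\le2t/h$. A union bound over all states gives $2^{O(S)}(3/4)^q\ge2/3$, and hence $k/r\le q=O(S)$. Therefore $t\ge hr/2=\Omega(nz/S)$.
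\end{proof}

Allowing a step to read a whole word of a packed text weakens this bound by a factor $O(\log n)$ at most. With $S=\Theta(s\log n)$, it shows that the time of Theorem~\ref{thm:readonly} is optimal up to polylogarithmic factors, for all $n$, $z$, and $s$.

\end{document}
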